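\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cl}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Fact}{Fact}
\newenvironment{Remark}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Remark.}]}{\end{trivlist}}
\newenvironment{notation}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Notation.}]}{\end{trivlist}}

\title{The field of $p$-adic numbers expanded by arbitrary subgroups with the Mann property}
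\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any subgroup of $\Qp^*$ with the Mann property. We axiomatise $(\Qp,G)$, describe its definable sets and show that it is NIP. We assume neither smallness, nor finite generation, nor finiteness of the indices $[G:G^{[n]}]$. More generally, such results hold for the expansion by any family of subgroups of the cartesian powers of $G$, unless it defines an irrational power function or multiplication on the value group. In particular, we determine exactly which pairs of subgroups of finite rank give an NIP structure. The theorem for one subgroup fails in every proper finite extension of $\Qp$.
\end{abstract}

A multiplicative group with the Mann property satisfies few additive relations, so one expects that naming it does little harm to a well-behaved field. For real closed and algebraically closed fields this was confirmed by van den Dries and G\"unayd\i n \cite{DG}. G\"unayd\i n \cite{Gun} treated a discrete and a dense subgroup of $\R^*$ together, and NIP was studied in \cite{GH}. A general framework for pairs over a geometric theory is given in \cite{BHK}.

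The $p$-adic case is due to Mariaule \cite{M17,M18}. In \cite{M18} he axiomatises $(\Qp,G)$, with a function $\lambda$ onto a discrete factor of $G$, when $G$ has the Mann property and is small. Except when the group of units of $G$ splits suitably, he also needs all indices $[G:G^{[n]}]$ to be finite. His description of the definable sets always uses this hypothesis. He proves NIP for $p^\Z$ and for finitely generated subgroups of $1+p\Zp$. Later \cite{M19} he showed, for multiplicatively independent $\alpha,\beta\in\N$, that $(\Qp,\alpha^\Z,\beta^\Z)$ interprets arithmetic if $p$ divides both numbers and is NIP otherwise. Walsberg \cite{Wal} noted that a finitely generated dense subgroup of $1+p\Zp$ adds no new open sets, and Okura \cite{Oku} proved that $(\Qp,p^\Z)$ is distal.

Our first aim is to remove all the additional hypotheses: \emph{for every prime $p$ and every $G\leq\Qp^*$ with the Mann property, $(\Qp,G)$ has an explicit axiomatisation and is NIP, with or without $\lambda$} (Theorems \ref{discrete} and \ref{one group}, Corollary \ref{main}). This covers, for instance, the group generated by a transcendence basis of $\Qp$. Smallness turns out to be a consequence of the Mann property.

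Our second aim is to name many groups at once. In section \ref{systems} we consider a group with the Mann property together with any family of subgroups of its powers. We call this system tame if the closures of its positive primitive definable groups are definable from one discrete cyclic group. This condition takes the place of the analysis of valued groups in \cite{M18,M19}. Tame systems are axiomatised in section \ref{axioms}, by a back-and-forth argument whose outline goes back to \cite{DG}. Their definable sets are described in section \ref{definable}, and NIP is proved in section \ref{NIP}.

In section \ref{several} we show that there are exactly two obstructions to tameness: an irrational power function, and multiplication on the value group. We also prove that, \emph{if $G_1G_2$ has the Mann property, then $(\Qp,G_1,G_2)$ is NIP unless $G_1$ and $G_2$ are infinite, discrete and not commensurable}. We do not decide which systems with an irrational power function are NIP. Section \ref{limits} shows that the theorem on one group extends neither to finite extensions of $\Qp$ nor to the subanalytic language.

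\begin{notation}
For a $p$-adically closed field $K$ we write $v$, $\OO_K$, $vK$ for the valuation, its ring and its value group, and $P_m$ for the nonzero $m$th powers. The theory of these fields eliminates quantifiers in the language $\LL_{Mac}$ of rings with the $P_m$ \cite{Mac} and is NIP \cite{HM}. The relative algebraic closure of a subfield is its definable closure and is an elementary substructure \cite{vdD84}. Let $e$ be the number of roots of unity in $\Qp$, so that $P_e$ is torsion-free. Put $U_m=1+p^m\Zp$. The logarithm on $\Zp^\times$ has finite kernel and maps $U_m$ isomorphically onto $p^m\Zp$ for $m\geq2$.

For $H\leq(K^*)^n$ let $H^0=H\cap(\OO_K^\times)^n$ and $H^{[m]}=\{h^m:h\in H\}$. A bar denotes closure in $(\Qp^*)^n$, and letters may denote tuples. A \emph{character} is a map $\chi(x)=x_1^{k_1}\cdots x_n^{k_n}$ with $k_i\in\Z$; we also view it as an integral linear form. Any $G\leq\Qp^*$ is $\tau^\Z\times G^0$, where $\tau=1$ or $v(\tau)>0$. Either $G^0$ is finite and $G$ is discrete, or $\cl G$ is open and hence $\LL_{Mac}$-definable without parameters. Unless we say otherwise, definable means definable with parameters.
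\end{notation}

\section{Elementary properties of systems of groups}\label{systems}

A solution of $q_1x_1+\cdots+q_nx_n=1$, where $q_i\in\Q^*$, is nondegenerate if no nonempty subsum of the left side vanishes. A group $\Gamma\leq\Qp^*$ has the \emph{Mann property} if each such equation has finitely many nondegenerate solutions in $\Gamma$. In any field of characteristic zero, groups of finite rank have this property \cite{ESS}. A group $A\geq\Gamma$ satisfies the \emph{Mann axioms} of $\Gamma$ if all nondegenerate solutions in $A$ lie in $\Gamma$. With constants for $\Gamma$, this is a first-order scheme. The next lemma is essentially contained in \cite[section 5]{DG}.

\begin{lemma}\label{Mann}
Let $A\leq K^*$ satisfy the Mann axioms of $\Gamma$, let $\Gamma\leq B\leq A$, and let $C\subset K$ be algebraically independent over $\Q(A)$.
\begin{enumerate}[(1)]
\item Elements of $A$ in distinct cosets of $B$ are linearly independent over $\Q(B,C)$.
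\item Let $a\in A^n$ and $s\in(K^*)^n$, with $\chi(s)=1$ whenever $\chi(a)\in B$. Then every polynomial over $\Q(B,C)$ that vanishes at $a$ vanishes at $as$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearing denominators and comparing coefficients of monomials in $C$, we reduce to a relation $\sum r_ia_i=0$ with $r_i\in\Q[B]$. Expand it and split it into minimal vanishing subsums. Dividing such a subsum by one of its terms gives a nondegenerate solution, so the group elements in it are congruent modulo $\Gamma$. Thus each subsum involves only one $i$, and all $r_i$ vanish.

(2) Group the monomials $\chi$ according to the coset $\chi(a)B$. By (1), each group sums to zero at $a$, and $\chi(s)$ is constant on each group.
\end{proof}

A \emph{system} $(\Gamma,\HH)$ consists of a group $\Gamma\leq\Qp^*$ with the Mann property and a family $\HH$ of subgroups of cartesian powers of $\Gamma$. Let $\LL_{ab}$ be the language of groups with a predicate for each member of $\HH$. A \emph{pp-formula} is an existentially quantified conjunction of atomic $\LL_{ab}$-formulas. Without parameters, it defines a subgroup of some $\Gamma^n$, which we call a \emph{pp-group}. An instance $\theta(x,b)$ defines the empty set or a coset of the group defined by $\theta(x,1)$.

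\begin{Fact}[Baur, Monk, Fisher; see {\cite[section 4.2]{Wag}}]\label{BM}
The theory of an abelian group with predicates for subgroups of its powers is stable. Modulo this theory, every formula is a boolean combination of pp-formulas.
\end{Fact}

\begin{Fact}[Neumann \cite{Neu}]\label{Neumann}
A group is not a finite union of cosets of subgroups of infinite index.
\end{Fact}

From now on $\Lambda=\tau^\Z$, where $\tau\in\Gamma$ and either $\tau=1$ or $v(\tau)>0$.

\begin{definition}
The system $(\Gamma,\HH)$ is \emph{tame over $\Lambda$} if $\Lambda$ is a pp-group and the closure of every pp-group is definable in $(\Qp,\Lambda)$ with parameters from $\Gamma$.
\end{definition}

For $H\leq\Gamma^n$, let $L(H)\subset\Qp^n$ be the $\Qp$-span of $\log H^0$.

\begin{lemma}\label{criterion}
The group $\cl H$ is definable in $(\Qp,\Lambda)$ with parameters from $\Gamma$, provided that
\begin{enumerate}[(a)]
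\item $L(H)$ is defined over $\Q$;
\item if a character $\chi$ is trivial on $H^0$, then every element of $\chi(H)$ has a positive power in $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the group of characters trivial on $H^0$. Both $X$ and $H/H^0\cong v(H)\leq\Z^n$ are finitely generated. So by (b) there is $m\geq1$ such that $H$ lies in
$$R=\{x\in(\Qp^*)^n:\ v(x)\in v(H),\ \chi(x)^m\in\Lambda\text{ for all }\chi\in X\}.$$
This group is closed, is definable in $(\Qp,\Lambda)$ without parameters, and equals $HR^0$. If an integral form vanishes on $L(H)$, the $e$th power of the corresponding character is in $X$. Hence (a) gives $\log R^0\subset L(H)$. Now $R^0$ is compact and $\log\cl{H^0}$ is a $\Zp$-lattice in $L(H)$. So $\cl{H^0}$ has finite index in $R^0$, and $N=[R:\cl H]$ is finite. As $R$ is the product of a finite group and some $\Zp^d\times\Z^r$, its subgroup $R^{[N]}$ is open and of finite index. Therefore $\cl H=HR^{[N]}$ is a finite union of cosets $hR^{[N]}$ with $h\in H$.
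\end{proof}

\section{Expansion of $\Qp$ by a tame system}\label{axioms}

We begin with the discrete group. Put $k=v(\tau)$. Let $\LL_0$ be $\LL_{Mac}$ with constants for $\Gamma$ and a unary function $\lambda$. The theory $T_0$ says:
\begin{itemize}
\item $K$ is $p$-adically closed, and the constants satisfy the same quantifier-free $\LL_{Mac}$-formulas as in $\Qp$;
\item $\lambda(0)=0$, and $\Lambda(K):=\lambda(K^*)$ is a subgroup of $K^*$ that contains $\tau$ and is mapped bijectively onto $k\cdot vK$ by $v$;
\item if $k>0$, then $0\leq v(x)-v(\lambda(x))<k$ for $x\neq0$.
\end{itemize}
Thus $(\Qp,\Lambda)$ gives a model of $T_0$. The following $p$-adic analogue of \cite{vdD85} is due to Mariaule (\cite{M17}, \cite[Theorem 2.2]{M18}). We include a proof that is uniform in $p$ and $\tau$.

\begin{theorem}\label{discrete}
$T_0$ is complete and eliminates quantifiers.
\end{theorem}
\begin{proof}
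We may assume $k>0$. Note that
$$t\in\Lambda(K),\quad v(t)\equiv jk \pmod{mk}\quad\Longrightarrow\quad t\in\tau^jP_m.\eqno(*)$$
Let $f:R\to R'$ be an isomorphism between substructures of models $K,K'$, with $K'$ sufficiently saturated.

\par 1. Extend $f$, as an $\LL_{Mac}$-elementary map, to the relative algebraic closure $F$ of the fraction field of $R$. Let $x\in F^*$ and $t=\lambda(x)$. We have $nv(x)=v(r/s)$ for some $n\geq1$ and $r,s\in R$, so $t^n\in\tau^\Z\lambda(r)/\lambda(s)$. Hence $t\in F$ and $f(t)^n\in\Lambda(K')$. Write $f(t)=\zeta t'$ with $t'\in\Lambda(K')$ and $\zeta$ a unit. Then $\zeta^n=1$. By $(*)$, applied to $t$ and $t'$ with $m=e$, we get $\zeta\in P_e$. So $\zeta=1$. Thus $F$ is a substructure and $f$ commutes with $\lambda$.

\par 2. Let $t\in\Lambda(K)\setminus F$. Then $v(t)\notin vF$, and $vK/vF$ is torsion-free. Take $t'\in\Lambda(K')$ such that $v(t')$ realises the image of the Presburger type of $v(t)$ over $vF$. For nonzero $P=\sum c_iX^i\in F[X]$, there is $i$ with
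$$P(t)=c_it^i(1+\varepsilon),\qquad P^f(t')=f(c_i)t'^i(1+\varepsilon'),\qquad v(\varepsilon),v(\varepsilon')>\Z.$$
The factors $1+\varepsilon$ and $1+\varepsilon'$ lie in every $P_m$, and $\lambda(P(t))=\lambda(c_i)t^i$. By $(*)$, sending $t$ to $t'$ extends $f$ to the substructure $F[t]$.

\par 3. Let $x\in K$. Iterating 1 and 2, we may assume $\lambda(F[x])\subset F$. For $t\in\Lambda(K)\cap F$, the equation $\lambda(P(x))=t$ is a condition on valuations. So any realisation of the image of the $\LL_{Mac}$-type of $x$ over $F$ extends $f$ to $F[x]$.

This proves quantifier elimination. Completeness follows since $\Z[\Gamma]$ is a common substructure of all models.
\end{proof}

\begin{lemma}\label{local}
Let $K\vDash T_0$, let $E\supset\Lambda(K)$ be a subfield, and let $a\in K^n$. Let $Z$ be the common zero set of the polynomials over $E$ vanishing at $a$. An $\LL_0$-formula whose parameters and constants lie in $E$, and which holds at $a$, holds on a neighbourhood of $a$ in $Z$.
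\end{lemma}
\begin{proof}
Let $P$ be a polynomial over $E$. Either $P$ vanishes on $Z$, or $P(a)\neq0$. In both cases $\lambda(P(x))$ is, near $a$ in $Z$, a constant of $E$, and the truth values of $P(x)=0$ and $P(x)\in P_m$ are constant there. By induction, every term agrees near $a$ in $Z$ with a polynomial over $E$. Now use Theorem \ref{discrete}.
\end{proof}

Fix a system $(\Gamma,\HH)$ that is tame over $\Lambda$. Let $\LL$ be $\LL_0$ with a predicate $A$ for $\Gamma$ and predicates for $\HH$. Formulas of $\LL_{ab}$ are always read in $A$. For a pp-group $H$, let $H(K)$ be the group defined by its pp-formula, and $\cl H(K)$ the set defined by an $\LL_0$-formula for $\cl H$. By completeness of $T_0$, the latter is a closed subgroup of $(K^*)^n$. The theory $T=T(\Gamma,\HH)$ has the following axioms:
\begin{itemize}
\item[(A1)] $K\vDash T_0$;
\item[(A2)] $A\leq K^*$, the predicates for $\HH$ are subsets of powers of $A$, the $\LL_{ab}$-structure $A$ is an elementary extension of $\Gamma$, and the pp-formula for $\Lambda$ defines $\lambda(K^*)$;
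\item[(A3)] $A$ satisfies the Mann axioms of $\Gamma$;
\item[(A4)] $H(K)$ is a dense subset of $\cl H(K)$, for each pp-group $H$;
\item[(A5)] $H(K)^0\subset J(K)$, for all pp-groups $J\leq H$ with $H^0\subset J$ and $[H:J]=\infty$.
\end{itemize}
They hold in $(\Qp,\Gamma,\HH)$.

\begin{theorem}\label{complete}
$T$ is complete.
\end{theorem}

We prepare the proof with three lemmas. Let $K,K'$ be $\kappa$-saturated models of $T$, where $\kappa>|\LL|$. The first lemma replaces the smallness axiom.

\begin{lemma}\label{small}
Let $C\subset K$ with $|C|<\kappa$. Every ball of $K$ contains an element transcendental over $\Q(A,C)$.
\end{lemma}
\begin{proof}
If the ball is $c+r\OO_K$, add $c,r$ to $C$. It is then enough to find one transcendental $x\in K$, since $x$ or $1/x$ is in $\OO_K$. We may assume that $C$ is algebraically independent over $\Q(A)$ and that $A$ is infinite. Transcendence over $\Q(A,C)$ is a partial type over $C$. By saturation, it suffices to find for each $N$ an element that is transcendental over $\Q(C,a)$ for all $a\in A^N$.

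Let $(t_i)$ be a maximal family in $A$ that is multiplicatively independent over $\Gamma$. It is infinite because $|A|\geq\kappa$. It is algebraically independent over $\Q(\Gamma,C)$ by Lemma \ref{Mann}. Put $x=t_0+\cdots+t_N$. Given $a\in A^N$, choose a homomorphism $\theta:A\to(\Q,+)$ that kills $\Gamma$ and $a_1,\ldots,a_N$, but not all of $t_0,\ldots,t_N$. There is a derivation $\partial$ of $K$ over $\Q(\Gamma,C)$ with $\partial t_i=\theta(t_i)t_i$ for all $i$. Then $\partial g=\theta(g)g$ for all $g\in A$. So $\partial$ kills every element algebraic over $\Q(C,a)$, whereas $\partial x=\sum_{i\leq N}\theta(t_i)t_i\neq0$.
\end{proof}

A \emph{ball group} is a group $W=(1+\varepsilon\OO_K)^n$ with $\varepsilon\neq0$ and $v(\varepsilon)>0$. The next statement corresponds to the equidistribution axiom of \cite{M18}.

\begin{lemma}\label{equi}
Let $J\leq H$ be pp-groups with $[H^0:J^0]=\infty$. Then $J(K)\cap W$ has infinite index in $H(K)\cap W$, for every ball group $W$.
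\end{lemma}
\begin{proof}
Suppose first that there are $h_1,h_2,\ldots\in H\cap\cl J$ in distinct cosets of $J$. By (A4), choose $j_i\in J(K)\cap h_iW$. The elements $h_i/j_i$ of $H(K)\cap W$ are in distinct cosets of $J(K)$, by (A2).

Otherwise $H^0\cap\cl J$ has infinite index in $H^0$. Then $(\cl J)^0$ has infinite index in the compact group $(\cl H)^0$. So $[\cl H\cap W:\cl J\cap W]=\infty$ for every ball group of $\Qp$. By completeness of $T_0$ the same is true in $K$. If $H(K)\cap W$ were a finite union of cosets of $J(K)\cap W$, taking closures and using (A4) would contradict this.
\end{proof}

Call a group $\Gamma\leq B\leq A$ \emph{pure} if every pp-formula over $B$ with a solution in $A$ has a solution in $B$. An \emph{admissible pair} $(B,C)$ consists of a pure group $B$ and a set $C\subset K$ algebraically independent over $\Q(A)$, both of size less than $\kappa$. An \emph{isomorphism} from $(B,C)$ to an admissible pair $(B',C')$ of $K'$ is an $\LL_0$-elementary map $f$ on $B\cup C$, with $f(B)=B'$ and $f(C)=C'$, whose restriction to $B$ is $\LL_{ab}$-elementary from $A$ to $A'$. We denote by $\hat f$ its unique $\LL_0$-elementary extension to the $\LL_0$-definable closure of $B\cup C$. The domain of $\hat f$ contains all elements of $K$ algebraic over $\Q(B,C)$.

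\begin{lemma}\label{extension}
Let $f:(B,C)\to(B',C')$ be an isomorphism and let $B_1\supset B$ be pure, with $|B_1|<\kappa$. Then $f$ extends to an isomorphism defined on $(B_1,C)$.
\end{lemma}
\begin{proof}
Let $a\in A^n$ satisfy an $\LL_0$-formula $\varphi$ over $B\cup C$ and an $\LL_{ab}$-formula $\psi$ over $B$. We show that $\varphi^f\wedge\psi^f$ has a solution in $A'$. This suffices by saturation, since $\LL_{ab}$-elementary maps preserve purity.

Let $\mathcal F$ be the set of pp-groups $H\leq\Gamma^n$ such that $aH(K)$ meets $B^n$. By purity, the cosets $aH(K)$ with $H\in\mathcal F$ are exactly the sets containing $a$ that are pp-definable over $B$. So $\mathcal F$ is closed under finite intersections. It is also closed under passing to pp-subgroups of finite index, whose cosets have representatives in $\Gamma^n$ by (A2). By Fact \ref{BM}, we may assume that $\psi$ defines
$$aH(K)\setminus\bigcup_{i\leq r}b_iJ_i(K),$$
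with $H\in\mathcal F$, $b_i\in B^n$ and $J_i$ pp-groups. We are free to shrink $H$ within $\mathcal F$. This only strengthens $\psi$, and $f$ preserves the implication.

\par 1. \emph{The formula $\varphi$.} Let $Y$ be the group of characters $\chi$ with $\chi(a)\in B\Lambda(K)$. Using a basis of $Y$, we see that
$$\{x\in\Gamma^n:\chi(x)\in\Lambda\text{ for all }\chi\in Y\}$$
belongs to $\mathcal F$. We may assume that it contains $H$. As $\Lambda$ is closed in $\Qp^*$ and $\Lambda^0=1$, every $\chi\in Y$ is trivial on $(\cl H)^0$, hence on $\cl H(K)^0$. Put $E=\Q(B\Lambda(K),C)$. By Lemma \ref{Mann}(2), a polynomial over $E$ that vanishes at $a$ vanishes on $a\cl H(K)^0$. By Lemma \ref{local}, $\varphi$ holds on $a(\cl H(K)\cap W)$ for some ball group $W$. This remains true when $H$ shrinks.

\par 2. \emph{The omitted cosets.} Suppose $[H^0:H^0\cap J_i]$ is finite. Then $H/(H\cap J_i)$ is finitely generated, because $H/H^0$ is. Let $N$ be the order of its torsion subgroup, and replace $H$ by the finite index subgroup $H^{[N]}(H\cap J_i)$. Now $H/(H\cap J_i)$ is torsion-free, so $H^0\subset J_i$. Do this for each such $i$; later steps preserve what was obtained.

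Discard the cosets $b_iJ_i(K)$ that miss $aH(K)$, and intersect the others with $aH(K)$. By purity we may then assume $J_i\leq H$ and $b_i\in aH(K)\cap B^n$. Also $J_i\neq H$, since $a$ satisfies $\psi$. So each $i$ is of one of two kinds:
$$\text{(I)}\quad H^0\subset J_i\text{ and }[H:J_i]=\infty;\qquad\qquad\text{(II)}\quad[H^0:J_i^0]=\infty.$$
If $i$ is of kind (I), then $a\notin b_i\cl{J_i}(K)$. Indeed, otherwise (A4) and (A5) would give $a/b_i\in J_i(K)H(K)^0=J_i(K)$. Shrinking $W$, we may assume that $a(\cl H(K)\cap W)$ misses these closed cosets.

\par 3. \emph{Transfer.} Fix $b\in aH(K)\cap B^n$. As $f$ is $\LL_0$-elementary, there are $x\in f(b)\cl H(K')$ and a ball group $W'$ such that all points of $x(\cl H(K')\cap W')$ satisfy $\varphi^f$ and avoid $f(b_i)\cl{J_i}(K')$ for $i$ of kind (I). By (A4) we may take $x\in f(b)H(K')$. By Lemma \ref{equi} and Fact \ref{Neumann}, some point of $x(H(K')\cap W')$ avoids $f(b_i)J_i(K')$ for all $i$ of kind (II). This point satisfies $\varphi^f\wedge\psi^f$.
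\end{proof}

\begin{prop}\label{elementary}
For every isomorphism $f$ of admissible pairs, $\hat f$ is $\LL$-elementary.
\end{prop}
\begin{proof}
We show that these maps form a back-and-forth system of partial $\LL$-isomorphisms. Let $d$ be a tuple from $A$ in the domain of $\hat f$. By L\"owenheim--Skolem and Lemma \ref{extension}, $f$ extends to some $f_1$ defined on a pure group containing $d$. Then $\hat f(d)=f_1(d)$ lies in $A'$ and satisfies the same predicates of $\HH$ as $d$. By symmetry, $\hat f$ is a partial $\LL$-isomorphism. Now let $c\in K$.

\par 1. If $c$ is algebraic over $\Q(A,C)$, apply Lemma \ref{extension} to a group $B_1$ such that $c$ is algebraic over $\Q(B_1,C)$.

\par 2. Otherwise, by Lemma \ref{local} with $E=\Q(A,C)$, every formula in the $\LL_0$-type of $c$ over $B\cup C$ holds on a ball. So does its image under $f$. By Lemma \ref{small} and saturation, the image of the type has a realisation $c'$ transcendental over $\Q(A',C')$. Extend $f$ to $(B,C\cup\{c\})$ by $c\mapsto c'$.
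\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
By (A2) and Theorem \ref{discrete}, the identity on $(\Gamma,\emptyset)$ is an isomorphism of admissible pairs. Apply Proposition \ref{elementary}.
\end{proof}

\begin{Remark}
1. In case 2 there are infinitely many choices for $c'$. It follows that an element transcendental over $\Q(A,X)$, with $X$ finite, is not in the $\LL$-algebraic closure of $A\cup X$. So $A$ is small in the sense of \cite{M18}.

2. Let $M\preceq K$ and $A_M=A\cap M$. For $X\subset M$, a subset of $M$ that is algebraically independent over $\Q(A_M,X)$ remains so over $\Q(A,X)$. In particular, if $|M|<\kappa$, then $A_M$ and a transcendence basis of $M$ over $\Q(A_M)$ form an admissible pair.
\end{Remark}

We now return to a single group $G=\tau^\Z\times G^0$. If $G$ is discrete, it is interdefinable with $\tau^\Z$ and Theorem \ref{discrete} applies. For the other case, recall the following consequence of Szmielew's theory (see \cite{EF}). Let $D\leq D'$ be abelian groups, where $D$ is infinite with finite torsion. Then $D\preceq D'$ if and only if they have the same torsion, $D\cap D'^{[m]}=D^{[m]}$ for all $m$, and $[D:D^{[\ell]}]=[D':D'^{[\ell]}]$ in $\N\cup\{\infty\}$ for all primes $\ell$.

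\begin{theorem}\label{one group}
Let $G=\tau^\Z\times G^0$ be a nondiscrete subgroup of $\Qp^*$ with the Mann property. Name its elements by constants.
\begin{enumerate}[(1)]
\item The system $(G,\emptyset)$ is tame over $\{1\}$. The theory of $(\Qp,G)$ is axiomatised by:
\begin{itemize}
\item the first axiom of $T_0$, and the Mann axioms of $G$;
\item $A$ is a dense subgroup of $\cl G(K)$;
\item $G\preceq A$ as abelian groups.
\end{itemize}
\item If $\tau\neq1$, the system $(G,\{\tau^\Z,G^0\})$ is tame over $\tau^\Z$. The theory of $(\Qp,G,\lambda)$ is axiomatised by:
\begin{itemize}
\item $T_0$, and the Mann axioms of $G$;
\item $A=\Lambda(K)\times A^0$, and $A^0$ is a dense subgroup of $\cl{G^0}(K)$;
\item $G^0\preceq A^0$ as abelian groups.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A pp-group $H$ is a projection of the solution group of finitely many equations $\chi(y)=1$. Apply the Smith normal form first to the equations and then to the projection. We obtain
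$$H(K)=\Phi\cdot\sigma\big(A^{[m_1]}\times\cdots\times A^{[m_n]}\big),$$
where the finite group $\Phi\leq G^n$, the monomial automorphism $\sigma$ and the integers $m_i\geq0$ do not depend on $A\succeq G$. Each $(\cl G)^{[m_i]}$ is open or trivial, hence closed. So $\cl H$ is given by the same expression with $\cl G$ in place of $A$. This proves tameness, and (A4) follows by continuity.

The expression also shows that $H\otimes\Q=Q_H\otimes_\Z G$ for a subspace $Q_H\subset\Q^n$. Let $J\leq H$ be a pp-group containing $H^0$. As $G^0\otimes\Q\neq0$, we get $Q_J=Q_H$. So $H/J$ is a torsion quotient of $v(H)$, and is finite. Thus (A5) is vacuous and Theorem \ref{complete} applies.

(2) The $\LL_{ab}$-structure $A$ is the direct product of $\Lambda(K)$ and $A^0$, on each of which the predicates are trivial. As $vK$ is a $\Z$-group, $\Lambda\preceq\Lambda(K)$. Products preserve elementary embeddings, so (A2) holds. Each pp-group is $H_1\times H_2$, where $H_1$ and $H_2$ are pp-groups of the groups $\Lambda$ and $G^0$. Its closure is $H_1\times\cl{H_2}$. So tameness and (A4) follow from the proof of (1) for $G^0$. Finally $H(K)^0=H_2(K)$, so (A5) follows from (A2).
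\end{proof}

\section{Definable sets}\label{definable}

We keep a tame system and its theory $T$.

\begin{prop}\label{special}
Modulo $T$, every formula is a boolean combination of formulas
$$\exists y\in A^m\ \big(\psi(y)\wedge\varphi(x,y)\big),$$
where $\psi$ is a boolean combination of pp-formulas and $\varphi$ is a quantifier-free $\LL_0$-formula.
\end{prop}
\begin{proof}
Let finite tuples $d$ in $K$ and $d'$ in $K'$ satisfy the same formulas of this form. It suffices to show that they have the same type. Choose an admissible pair $(B,C)$ such that $C$ consists of coordinates of $d$, and $d$ is algebraic over $\Q(B,C)$. By Fact \ref{BM}, Theorem \ref{discrete} and saturation, $d\mapsto d'$ extends to an $\LL_0$-elementary map $g$ on $B\cup d$ that is $\LL_{ab}$-elementary on $B$. An algebraic dependence of $g(C)$ over $\Q(A')$ would be expressed by a formula of the above form, so there is none. Hence $g$ restricts to an isomorphism $f$ of admissible pairs, and $\hat f(d)=d'$.
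\end{proof}

The next argument follows the method of Boxall and Hieronymi \cite{BH}.

\begin{prop}\label{open core}
Let $M\vDash T$. Every definable open set $U\subset M^n$ is $\LL_0$-definable.
\end{prop}
\begin{proof}
Take $K\succeq M$ with $\kappa>|M|$. Let $d\in U(K)$, and let $d'$ have the same $\LL_0$-type over $M$. By compactness it suffices to show $d'\in U(K)$. By Lemma \ref{small}, there is $(c,r)\in K^{n+1}$, algebraically independent over $M(A,d)$, with $d\in c+r\OO_K^n\subset U(K)$. By Lemma \ref{local}, every $\LL_0$-formula over $M\cup d$ true of $(c,r)$ holds on a nonempty open set. By Lemma \ref{small} and saturation, there is $(c',r')$, algebraically independent over $M(A)$, such that $(c',r',d')$ and $(c,r,d)$ have the same $\LL_0$-type over $M$. By Proposition \ref{elementary} and the remark after it, $(c,r)$ and $(c',r')$ have the same $\LL$-type over $M$. So $d'\in c'+r'\OO_K^n\subset U(K)$.
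\end{proof}

\begin{cor}
Let $G\leq\Qp^*$ be nondiscrete with the Mann property, and put $G_*=G\cap P_e$. In $(\Qp,G)$:
\begin{enumerate}[(1)]
\item every definable open or closed set is semialgebraic; in particular, no infinite discrete subgroup is definable;
\item every definable subset of $G^n$ is a boolean combination of traces of semialgebraic sets and of sets $\{x:\chi(x)\in gG_*^{[m]}\}$, with $\chi$ a character, $g\in G$ and $m\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{one group}(1) and Proposition \ref{open core}. For (2), work in a sufficiently saturated elementary extension. Let $a,a'\in A^n$ lie in the same sets of the stated kinds. Let $f$ be the $\LL_{Mac}$-elementary map over $\Qp$ with $f(a)=a'$, defined on the relative algebraic closure of $\Qp(a)$. Let $B$ consist of the elements of $A$ that have a positive power in the group generated by $G$ and $a$. Define $B'$ from $a'$ in the same way. These groups are pure, since $A/B$ and $A/B'$ are torsion-free.

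As $[G:G_*]$ is finite, $B=G\cdot(B\cap P_e)$. Let $b\in B\cap P_e$, say $b^m=g\chi(a)$. By hypothesis, $g\chi(a')=b'^m$ for some $b'\in A\cap P_e$. Since $P_e$ is torsion-free, $f(b)=b'$. By symmetry $f(B)=B'$. An isomorphism between pure subgroups preserves pp-formulas, so it is $\LL_{ab}$-elementary by Fact \ref{BM}. Apply Proposition \ref{elementary}, with $C$ a transcendence basis of $\Qp$ over $\Q(G)$. It shows that $a$ and $a'$ have the same type over $\Qp$, and we conclude by compactness.
\end{proof}

\section{Non-independence property}\label{NIP}

We count coheirs, as Delon \cite{Del} did for valued fields. Put $\mu=|\LL|$.

\begin{Fact}[Poizat, Shelah; see {\cite[Chapter 2]{Sim}}]\label{count}
Consider a complete theory in a language of size at most $\mu$.
\begin{enumerate}[(1)]
\item Suppose it is NIP. Let $N$ be a model and $X\subset N$ with $|X|\leq\mu$. Then at most $2^\mu$ types over $N$, in a given set of at most $\mu$ variables, are finitely satisfiable in $X$.
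\item Suppose it is not NIP. Then there are $n$ and models $M\preceq N$, with $|M|=\mu$ and $|N|\leq2^\mu$, such that $2^{2^\mu}$ $n$-types over $N$ are finitely satisfiable in $M$.
\end{enumerate}
\end{Fact}

For $\tau=p$, the next lemma is contained in \cite[Corollary 6.5]{M18}.

\begin{lemma}\label{base NIP}
$T_0$ is NIP.
\end{lemma}
\begin{proof}
We may assume $k>0$. Let $M\preceq N$ have the sizes in Fact \ref{count}(2). Let $a$ be a finite tuple in $K\succeq N$ whose type over $N$ is finitely satisfiable in $M$.

If a ring $R\subset K$ is countably generated over $N$, the value group of its fraction field is countable modulo $vN$, the quotient being torsion-free of countable rank. So $\lambda(R\setminus\{0\})$ meets countably many cosets of $\Lambda(N)$. Start with $R=N[a]$, adjoin an element of $\lambda(R\setminus\{0\})$ from each of these cosets, and repeat $\omega$ times. We obtain a sequence $t=(t_j)_{j<\omega}$ in $\Lambda(K)$ such that every nonzero $x\in N[a,t]$ has $\lambda(x)=st_j$ for some $j$ and some $s\in\Lambda(N)$. Given that $t_j\in\Lambda(K)$, this equation just says $0\leq v(x/st_j)<k$. By Theorem \ref{discrete}, the $\LL_{Mac}$-type of $(a,t)$ over $N$ therefore determines the $\LL_0$-type of $a$ over $N$.

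The $t_j$ are values of terms in $a$ and a countable set $S\subset N$. So the $\LL_{Mac}$-type of $(a,t)$ over $N$ is finitely satisfiable in the $\LL_0$-substructure generated by $M\cup S$. There are at most $2^\mu$ choices for $S$, and for each at most $2^\mu$ such types, by Fact \ref{count}(1). We conclude by Fact \ref{count}(2).
\end{proof}

\begin{theorem}\label{tame NIP}
If $(\Gamma,\HH)$ is tame over $\Lambda$, then $(\Qp,\Gamma,\HH)$ is NIP.
\end{theorem}
\begin{proof}
Let $M\preceq N\preceq K$ be models of $T$, with $|M|=\mu$, $|N|\leq2^\mu<\kappa$ and $K$ $\kappa$-saturated. Let $q$ be an $n$-type over $N$ that is finitely satisfiable in $M$. For a suitable ultrafilter $\mathcal U$, it is realised in $M^{\mathcal U}\preceq N^{\mathcal U}$. The type over $N$ of any tuple from $M^{\mathcal U}$ is finitely satisfiable in $M$. So there is a model $M\preceq M_1\preceq K$ of size $\mu$ that contains a realisation $a$ of $q$, and whose type over $N$ is finitely satisfiable in $M$.

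Let $C_1$ be a transcendence basis of $M_1$ over $\Q(A_{M_1})$. Let $C_2$ be a transcendence basis of $N$ over $M(A_N)$, chosen independently of $q$. Put $B=A_{M_1}A_N$. We claim that $(B,C_1\cup C_2)$ is admissible.

The set $C_2$ is algebraically independent over $M(A)$. A dependence over $M_1(A)$ would be expressed by a formula over $N$ satisfied by a tuple from $M_1$. Finite satisfiability would turn it into a dependence over $M(A)$. Since $C_1$ is independent over $\Q(A)$, so is $C_1\cup C_2$.

For purity, let $\theta$ be a pp-formula such that $\theta(x,gh)$ is solvable, with $g$ from $A_{M_1}$ and $h$ from $A_N$. By finite satisfiability, $\theta(x,g_0h)$ is solvable for some $g_0$ from $A_M$. As $\theta$ defines a group, $\theta(x,g/g_0)$ is solvable too. These two formulas have solutions in $A_N$ and in $A_{M_1}$ respectively. Their product solves $\theta(x,gh)$ in $B$. This proves the claim.

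Enumerate $M_1$ as $(m_i)_{i<\mu}$, starting with $a$, and record:
\begin{itemize}
\item the sets $\{i:m_i\in A\}$ and $\{i:m_i\in C_1\}$;
\item the $\LL_0$-type of $(m_i)$ over $N$;
\item the $\LL_{ab}$-type over $A_N$ of the subsequence lying in $A$.
\end{itemize}
If $q$ and $q'$ give the same record, then $m_i\mapsto m_i'$ and the identity on $N$ induce an isomorphism of admissible pairs. As $M_1\cup N$ is algebraic over $\Q(B,C_1,C_2)$, Proposition \ref{elementary} gives $q=q'$. The two recorded types are finitely satisfiable in $M$ and in $A_M$. By Lemma \ref{base NIP}, Fact \ref{BM} and Fact \ref{count}(1), there are at most $2^\mu$ records. So $T$ is NIP.
\end{proof}

Together with Theorem \ref{one group}, and Lemma \ref{base NIP} in the discrete case, this gives:

\begin{cor}\label{main}
Let $p$ be any prime and $G=\tau^\Z\times G^0$ any subgroup of $\Qp^*$ with the Mann property. Then $(\Qp,G)$ and $(\Qp,G,\tau^\Z)$ are NIP.
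\end{cor}

\section{Application: expansions by several subgroups}\label{several}

The source of wild behaviour is the following observation from \cite[section 1]{M19}.

\begin{lemma}\label{arithmetic}
Multiplication is definable in $(\Z,+,<,j\mapsto v(j))$. Hence, if an expansion of $\Qp$ defines the map $j\mapsto u^j$ on its value group, for some $u\in\Zp^\times$ of infinite order, then it defines multiplication on its value group.
\end{lemma}
\begin{proof}
The number $p^i$ is the least positive $j$ with $v(j)=i$. The $i$th digit of $j\geq0$ in base $p$ is nonzero if and only if $j=r+s$, with $p^i\leq r<p^{i+1}$ and either $s=0$ or $v(s)>i$. So we can quantify over finite subsets of $\N$. Now $a>0$ divides $b\geq0$ if and only if some finite subset of $\N$ contains $b$, and contains $x-a$ whenever it contains $x>0$. Then $a^2+a=\operatorname{lcm}(a,a+1)$ defines squaring, and so multiplication. For the second statement, replace $u$ by a power in $U_2$, and use $v(u^j-1)=v(j)+v(u-1)$.
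\end{proof}

An \emph{irrational power function} is a map $x\mapsto x^c=\exp(c\log x)$ on $U_m$, with $c\in\Qp\setminus\Q$ and $m$ large.

\begin{theorem}\label{trichotomy}
Let $(\Gamma,\HH)$ be any system and $\mathcal M=(\Qp,\Gamma,\HH)$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\mathcal M$ defines neither an irrational power function nor multiplication on the value group;
\item $(\Gamma,\HH\cup\{\Lambda\})$ is tame over $\Lambda$, for some $\Lambda=\tau^\Z$ definable in $\mathcal M$.
\end{enumerate}
In particular, if $\mathcal M$ defines no irrational power function, then either it is NIP or it interprets $(\Z,+,\cdot)$.
\end{theorem}
\begin{proof}
Assume (1). The elements $w\in\Gamma$ for which $j\mapsto w^j$ is definable form a group $\Delta$. By Lemma \ref{arithmetic}, $\Delta^0$ is finite. So $\Lambda:=\Delta^{[e]}$ has the required form $\tau^\Z$, and it is definable. We check the conditions of Lemma \ref{criterion} for every definable group $H\leq\Gamma^n$.

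Suppose (a) fails. After permuting coordinates, $L(H)$ is the graph of a linear map whose matrix has an entry $c=c_{ij}\notin\Q$. For large $m$, we have $\cl H\cap U_m^n=\exp(L(H)\cap p^m\Zp^n)$. Set all free coordinates except the $j$th equal to $1$, and project to the $i$th dependent coordinate. This defines $x\mapsto x^c$ near $1$, a contradiction.

For (b), let $\chi$ be trivial on $H^0$ and let $h\in H$. Then $\chi(h)^j$ is the common value of $\chi(x)$ for $x\in H$ with $v(x)=jv(h)$. So $\chi(h)\in\Delta$, and $\chi(h)^e\in\Lambda$.

Assume (2). By Theorem \ref{tame NIP}, multiplication on the value group is not definable. Suppose $x^c$ is definable. By Proposition \ref{open core}, its graph is defined by an $\LL_0$-formula with parameters and constants in a countable field $E\supset\Lambda$. The graph has no interior, so by Lemma \ref{local} each of its points satisfies a nonzero polynomial over $E$. One polynomial $P$ serves for infinitely many points, and then the analytic function $P(x,x^c)$ vanishes on $U_m$. If $c\notin\Q$, this contradicts the linear independence of the distinct homomorphisms $x^{i+jc}$.
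\end{proof}

For many families, tameness can be read off from the groups. Let $G_1,\ldots,G_r\leq\Qp^*$ and $\Gamma=G_1\cdots G_r$. Say that they have a \emph{common basis} if some basis of $V=\Gamma\otimes\Q$ contains a basis of each $V_i=G_i\otimes\Q$. This holds for any two groups, for chains and for multiplicatively independent groups. For nonempty $I$, put $G_I=\bigcap_{i\in I}G_i$ and $V_I=G_I\otimes\Q=\bigcap_{i\in I}V_i$.

\begin{theorem}\label{common basis}
Suppose that $G_1,\ldots,G_r$ have a common basis and that their product has the Mann property. If the infinite discrete groups among the $G_I$ are pairwise commensurable, then $(\Qp,G_1,\ldots,G_r)$ is NIP. Otherwise it interprets $(\Z,+,\cdot)$.
\end{theorem}
\begin{proof}
Two infinite discrete groups that are not commensurable have definable subgroups $\tau_1^\Z,\tau_2^\Z$ with $v(\tau_1)=v(\tau_2)>0$. As in \cite{M19}, the maps $j\mapsto\tau_i^j$ are definable, and Lemma \ref{arithmetic} applies to $u=\tau_1/\tau_2$.

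In the other case let $\Lambda=G_I^{[e]}$ for some infinite discrete $G_I$, or $\Lambda=\{1\}$ if there is none. It is a pp-group of the system $(\Gamma,\{G_1,\ldots,G_r\})$. By Theorem \ref{tame NIP}, it suffices to check the conditions of Lemma \ref{criterion} for each pp-group $H\leq\Gamma^n$.

Tensoring with $\Q$ is exact. So $H_\Q=H\otimes\Q\subset\Q^n\otimes V$ is defined in $(V,V_1,\ldots,V_r)$ by the pp-formula for $H$, and is stable under all endomorphisms of this structure. For a vector $b$ of the common basis, let $I(b)=\{i:b\in V_i\}$, and let $Q_b\subset\Q^n$ be the space of coefficients of $b$ in the elements of $H_\Q$. For $w\in V_{I(b)}$, the linear map that sends $b$ to $w$ and the other basis vectors to $0$ preserves each $V_i$. Therefore
$$H_\Q=\sum_b Q_b\otimes V_{I(b)}.$$
Let $Q$ be the sum of those $Q_b$ for which $G_{I(b)}$ is not discrete. For the remaining $b$ we have $V_{I(b)}\subset\Lambda\otimes\Q$. So if $\chi$ vanishes on $Q$, every element of $\chi(H)$ has a positive power in $\Lambda$. In particular $\chi(H^0)$ is torsion, and so $L(H)\subset Q\otimes\Qp$.

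Conversely, let $u\in G_{I(b)}$ be a unit of infinite order and $q\in Q_b$. For some $m\geq1$ we have $(u^{mq_1},\ldots,u^{mq_n})\in H^0$, so $q\in L(H)$. Thus $L(H)=Q\otimes\Qp$, which is (a). A character trivial on $H^0$ then vanishes on $Q$, and (b) follows.
\end{proof}

\begin{cor}
Suppose $G_1G_2$ has the Mann property, for instance because $G_1,G_2$ have finite rank. Then $(\Qp,G_1,G_2)$ interprets $(\Z,+,\cdot)$ if $G_1$ and $G_2$ are infinite, discrete and not commensurable. In all other cases it is NIP.
\end{cor}
\begin{proof}
If $G_1\cap G_2$ is infinite, it has finite index in any $G_i$ that is discrete. So only the pair $G_1,G_2$ can violate the condition of Theorem \ref{common basis}.
\end{proof}

\begin{cor}
The expansion of $\Qp$ by the groups $\ell^\Z$, for all primes $\ell$ simultaneously, is NIP.
\end{cor}
\begin{proof}
A formula involves finitely many of these groups. They are independent, and only $p^\Z$ is discrete.
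\end{proof}

\begin{Remark}
Irrational powers already occur with three groups. For $p\geq5$, the structure $(\Qp,2^\Z,3^\Z,6^\Z)$ defines $\{(2^j,3^j):j\in\Z\}$, and hence $x^{\log3/\log2}$. We do not know whether it is NIP. Over $\R$, Hieronymi \cite{Hie} treats dense groups together with an irrational power function under a Schanuel condition.
\end{Remark}

\section{Finite extensions and the subanalytic structure}\label{limits}

We finish with two limits of Corollary \ref{main}.

\begin{prop}
Let $F\neq\Qp$ be a finite extension of $\Qp$. There is a group $G\leq F^*$ with two generators, hence with the Mann property, such that $(F,G)$ interprets $(\Z,+,\cdot)$.
\end{prop}
\begin{proof}
The valuation of $F$ is definable; normalise it by $v(p)=1$. Take $w\in p^2\OO_F\setminus\Qp$, and let $G$ be generated by $p\exp(w)$ and $1+p^2$. Then $v(G)=\Z$ and the closure of $G^0$ is $U_2$. So $\Qp$ is definable. For $j\neq0$ and $g\in G$ with $v(g)=j$, we have $g\Qp^*=\exp(jw)\Qp^*$. Hence
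$$d(j)=\sup\{v(gy-1):y\in\Qp^*\}=\sup\{v(\exp(jw)y-1):y\in\Qp^*\}$$
is a definable function of $j$. In the last expression only $y\in U_2$ can give a value at least $2$, and $y=1$ does. Taking logarithms,
$$d(j)=\sup_{z\in p^2\Zp}v(jw+z)=\sup_{z\in\Qp}v(jw+z)=v(j)+d(1).$$
Here $d(1)$ is finite, as $\Qp$ is closed and $w\notin\Qp$. Apply Lemma \ref{arithmetic}.
\end{proof}

Let $\Qp^{an}$ be the expansion of $\Qp$ by all restricted analytic functions. It is observed in \cite{M18} that $(\Qp^{an},(1+p)^\Z)$ defines $\Z$. The independence property appears for every group that is not closed.

\begin{prop}
If $G\leq\Qp^*$ is not closed, then $(\Qp^{an},G)$ has the independence property.
\end{prop}
\begin{proof}
The group $G$ is neither discrete nor open, so it is dense and codense in some $U_m$. Let $R\subset\N^2$ be arbitrary, and enumerate $\N^2$ as $z_0,z_1,\ldots$. Choose $Q_i\in\Z[X,Y]$ vanishing at $z_j$ for $j<i$ but not at $z_i$. For $c_i\in p^{m+i}\Zp$, the series $f=1+\sum c_iQ_i$ is a restricted power series. Once $c_0,\ldots,c_{i-1}$ are fixed, $f(z_i)$ depends only on $c_i$ and ranges over a ball in $U_m$. So we can choose the $c_i$ successively such that $f(z_i)\in G$ if and only if $z_i\in R$. Take for $R$ a relation with the independence property.
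\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK} A.~Block Gorman, P.~Hieronymi and E.~Kaplan. Pairs of theories satisfying a Mordell--Lang condition. arXiv:1806.00030, 2018.

\bibitem{BH} G.~Boxall and P.~Hieronymi. Expansions which introduce no new open sets. \emph{J. Symbolic Logic}, 77, 2012.

\bibitem{Del} F.~Delon. Types sur $\mathbb C((X))$. \emph{Groupe d'\'etude de th\'eories stables}, 2, 1978--1979.

\bibitem{vdD84} L.~van den Dries. Algebraic theories with definable Skolem functions. \emph{J. Symbolic Logic}, 49:625--629, 1984.

\bibitem{vdD85} L.~van den Dries. The field of reals with a predicate for the powers of two. \emph{Manuscripta Math.}, 54:187--195, 1985.

\bibitem{DG} L.~van den Dries and A.~G\"unayd\i n. The fields of real and complex numbers with a small multiplicative group. \emph{Proc. London Math. Soc.}, 93:43--81, 2006.

\bibitem{EF} P.~Eklof and E.~Fisher. The elementary theory of abelian groups. \emph{Ann. Math. Logic}, 4:115--171, 1972.

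\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei and W.~M.~Schmidt. Linear equations in variables which lie in a multiplicative group. \emph{Ann. of Math.}, 155:807--836, 2002.

\bibitem{Gun} A.~G\"unayd\i n. \emph{Model theory of fields with multiplicative groups}. PhD thesis, University of Illinois at Urbana-Champaign, 2008.

\bibitem{GH} A.~G\"unayd\i n and P.~Hieronymi. Dependent pairs. \emph{J. Symbolic Logic}, 76:377--390, 2011.

\bibitem{HM} D.~Haskell and D.~Macpherson. A version of o-minimality for the $p$-adics. \emph{J. Symbolic Logic}, 62:1075--1092, 1997.

\bibitem{Hie} P.~Hieronymi. The real field with an irrational power function and a dense multiplicative subgroup. arXiv:0912.2469, 2009.

\bibitem{Mac} A.~Macintyre. On definable subsets of $p$-adic fields. \emph{J. Symbolic Logic}, 41:605--610, 1976.

\bibitem{M17} N.~Mariaule. The field of $p$-adic numbers with a predicate for the powers of an integer. \emph{J. Symbolic Logic}, 82:166--182, 2017.

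\bibitem{M18} N.~Mariaule. Model theory of the field of $p$-adic numbers expanded by a multiplicative subgroup. arXiv:1803.10564, 2018.

\bibitem{M19} N.~Mariaule. Expansions of the $p$-adic numbers that interprets the ring of integers. arXiv:1905.11146, 2019.

\bibitem{Neu} B.~H.~Neumann. Groups covered by permutable subsets. \emph{J. London Math. Soc.}, 29:236--248, 1954.

\bibitem{Oku} K.~Okura. Distal expansions of the integers and the $p$-adic fields. arXiv:2603.19786, 2026.

\bibitem{Sim} P.~Simon. \emph{A guide to NIP theories}. Cambridge University Press, 2015.

\bibitem{Wag} F.~O.~Wagner. \emph{Stable groups}. Cambridge University Press, 1997.

\bibitem{Wal} E.~Walsberg. Dp-minimal expansions of $(\Z,+)$ via dense pairs via Mordell--Lang. arXiv:2004.06847, 2020.

\end{thebibliography}

\end{document}
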